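\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|_\mu}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\smallskip}

\begin{document}
\title{Unique Global Solutions for Micro-Macro Models of Polymeric Fluids with Rough Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two-dimensional co-rotational FENE dumbbell model has exactly one global weak solution for all initial data with finite free energy and bounded polymer density. The data may be large, and no derivative or continuity is required of them. We also prove global existence and uniqueness for the coupled Smoluchowski and Navier-Stokes equations, with an $L^2$ velocity and a measure-valued distribution whose mass is bounded and square integrable. The proof compares two solutions along their flows and does not use a Lipschitz bound on the velocity.
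\end{abstract}

\section{Introduction}

A micro-macro model describes a polymeric fluid on two scales. The velocity $u(t,x)$ solves the incompressible Navier-Stokes equations, forced by an elastic stress $\tau$. The stress is a moment of the distribution $\psi$ of polymer configurations, which is carried by the fluid and obeys a Fokker-Planck equation. The physical background can be found in \cite{BCA,DE}.

In the FENE (Finite Extensible Nonlinear Elastic) dumbbell model, a configuration is a vector $R$ in the unit disk $B$. The co-rotational system on $\R^2$ is
\begin{equation}\label{fene}
\left\{\begin{array}{l}
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+\dv\tau,\qquad \dv u=0,\\[1mm]
\partial_t\psi+u\cdot\nabla\psi=\dv_R\big[-W(u)R\,\psi+\nabla_R\psi+\nabla_R\U\,\psi\big],\\[1mm]
(\nabla_R\psi+\nabla_R\U\,\psi)\cdot\mathbf n=0\quad\mbox{on }\partial B,\\[1mm]
(u,\psi)|_{t=0}=(u_0,\psi_0).
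\end{array}\right.
\end{equation}
Here $\nu>0$, $W(u)=\frac12(\nabla u-(\nabla u)^t)$, and for some $k>0$
$$\U=-k\ln(1-|R|^2),\qquad \tau=\tau[\psi]=\int_BR\otimes\nabla_R\U\,\psi\,dR .$$
The equilibrium is the probability density $\psi_\infty=c(1-|R|^2)^k$, and $\rho=\int_B\psi\,dR$ is the polymer density.

For rod-like particles, a configuration is a point $m$ of a smooth compact Riemannian manifold $M$ without boundary. The system is then
\begin{equation}\label{smol}
\left\{\begin{array}{l}
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+\dv\tau,\qquad \dv u=0,\\[1mm]
\partial_t\psi+u\cdot\nabla\psi+\dv_g\big((\partial_ju_i\,c^{ij}+\nabla_g\U[\psi])\psi\big)=\Delta_g\psi,\\[1mm]
(u,\psi)|_{t=0}=(u_0,\psi_0),
\end{array}\right.
\end{equation}
with
$$\U[\psi]=\int_M\kappa(m,m')\psi(dm'),\qquad
\tau[\psi]=\int_M\gamma^{(1)}\psi(dm)+\iint_{M\times M}\gamma^{(2)}\psi(dm_1)\psi(dm_2).$$
The vector fields $c^{ij}$, the kernel $\kappa$ and the matrices $\gamma^{(1)},\gamma^{(2)}$ are smooth and independent of $(t,x)$.

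The existing theory has two parts. The first concerns regular data. Global well-posedness of \eqref{fene} is due to Lin, Zhang and Zhang \cite{LZZ} for $k>6$ and to Masmoudi \cite{Ma} for $k>0$. For \eqref{smol} it is due to Constantin and Masmoudi \cite{CMa}. Lei and Wang \cite{LW} gave a shorter proof of both results. Their Theorem 1.1 assumes $H^s$ regularity in $x$ with $s>2$, and a weighted $L^r$ bound in $R$ with $r\ge2$ and $(r-1)k>1$. Their Theorem 1.2 assumes $W^{1,r}$ regularity of $\psi_0$ in $x$ with $r>2$. Growth estimates were obtained in \cite{MZZ,CS}, and Besov data were treated in \cite{LY}. For related models, the uniqueness theory reaches H\"older continuous stresses \cite{Co,CL} and stresses in $\dot B^{2/p}_{p,1}$ \cite{DP}. In all these works the stress is continuous in $x$ and $\nabla u\in L^1_{loc}(L^\infty)$.

The second part concerns weak solutions. Lions and Masmoudi \cite{LM} constructed them for the co-rotational FENE model and the Doi model. Masmoudi \cite{Ma2} constructed them for the FENE model with the full velocity gradient, assuming \eqref{data} below and an additional $\log^2$ bound. These solutions come from compactness arguments. As far as we know, their uniqueness has not been proved, even for \eqref{fene} and \eqref{smol} in the plane.

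The purpose of this paper is to prove uniqueness, together with existence, at the level of weak solutions. For the co-rotational FENE model the result is the following.

\begin{thm}\label{thm1}
Let $k>0$ and let $u_0\in L^2(\R^2)$ be divergence free. Let $\psi_0\ge0$ satisfy
\begin{equation}\label{data}
\rho_0=\int_B\psi_0\,dR\in L^\infty(\R^2),\qquad
\mathcal E_0=\int_{\R^2}\Big(\int_B\psi_0\ln\frac{\psi_0}{\rho_0\psi_\infty}\,dR\Big)dx<\infty .
\end{equation}
Then \eqref{fene} has one and only one global weak solution. It satisfies $u\in C_b([0,\infty);L^2)$, $\nabla u\in L^2(\R_+\times\R^2)$ and
$$\|\tau(t)\|_{L^\infty}\le C_k\|\rho_0\|_{L^\infty}(1+t^{-1/2}),\qquad
\|\tau-\rho I\|^2_{L^2(\R_+\times\R^2)}\le\|\rho_0\|_{L^\infty}\mathcal E_0 .$$
\end{thm}

Weak solutions are defined in section 2. They are distributional solutions, and no energy inequality or renormalization property is assumed. Theorem \ref{thm1} is thus the analogue for \eqref{fene} of the classical theorem on the planar Navier-Stokes equations with $L^2$ data.

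Compared with \cite[Theorem 1.1]{LW}, the regularity index drops from $s>2$ to $s=0$, and finite entropy replaces the $L^r$ condition. For example, $\psi_0$ may be uniform on $B$ for $x$ in an arbitrary set of finite measure, and equal to $\psi_\infty$ elsewhere. The initial stress is then infinite on that set. For the smooth nonnegative data of \cite{Ma,LW} (whose $H^s$ condition is to be read for $\psi_0-\psi_\infty$), the theorem shows that the smooth solution is the only weak solution.

The same method applies to the Smoluchowski system.

\begin{thm}\label{thm2}
Let $u_0\in L^2(\R^2)$ be divergence free. Let $\psi_0(x,\cdot)$ be a weakly measurable family of nonnegative measures on $M$ whose masses $\rho_0(x)$ belong to $L^2\cap L^\infty(\R^2)$. Then \eqref{smol} has one and only one global weak solution, and $u\in C([0,\infty);L^2)$.
\end{thm}

A bounded stress gives only exponential integrability of $\nabla u$. We combine a truncation in the manner of Yudovich \cite{Y} with a comparison of two solutions along their flows. Lagrangian proofs of uniqueness with a Lipschitz velocity appear in \cite{H,DM,Co,CL}. In particular, commutators between singular integrals and changes of variables are central in \cite{Co,CL}. Szlenk \cite{Sz} used a Lagrangian argument with $\nabla u\in BMO$ for the compressible Stokes system.

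Here the Jacobian matrices of the flows may be unbounded, so the error terms must be kept linear in their discrepancy. This is possible because the inverse of a $2\times2$ matrix of determinant one is linear in its entries. The Piola identity controls the pressure in the same way, and a weighted Hardy inequality absorbs the singularity at $t=0$. The method needs an a priori bound on the stress, and it does not cover the FENE model with the full velocity gradient.

Section 2 contains the definitions and four lemmas. Theorem \ref{thm1} is proved in section 3 and Theorem \ref{thm2} in section 4.

\section{Definitions and Useful Lemmas}

We take $\nu=1$. The general case follows by rescaling $x$ and $u$, which only multiplies $\tau$ by a constant. We write $Q_T=(0,T)\times\R^2$, $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv S)_i=\partial_jS_{ij}$. Matrices carry the Frobenius norm. The $L^r(\R^2)$ norm is $\|\cdot\|_r$, and $[\cdot]_{1/2}$ is the H\"older seminorm of order $\frac12$. On $Q_T$ we also use the measure $d\lambda=dt\,dx/t$. On $B$ we put
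$$y=1-|R|^2,\qquad L=\Delta_R-\nabla_R\U\cdot\nabla_R .$$

\begin{defn}
A global weak solution of \eqref{fene} is a pair $(u,\psi)$ such that, for every $T>0$:
\begin{itemize}
\item $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and $\dv u=0$;
\item $\psi\ge0$, $\rho\in L^\infty(Q_T)$ and $\psi/y\in L^1_{loc}([0,T]\times\R^2\times\overline B)$;
\item the momentum equation and its initial condition hold against smooth, compactly supported, divergence free test fields;
\item for every $\varphi\in C^\infty(\overline B)$, in the sense of distributions and with initial value $\int_B\psi_0\varphi$,
\begin{equation}\label{weak}
\partial_t\int_B\psi\varphi+\dv\Big(u\int_B\psi\varphi\Big)=\int_B\psi\,\big(W(u)R\cdot\nabla_R\varphi+L\varphi\big).
\end{equation}
\end{itemize}
For \eqref{smol}, the conditions on $u$ are the same. We require $\psi(t,x,\cdot)$ to be a weakly measurable family of nonnegative measures with masses in $L^\infty(Q_T)$. In \eqref{weak} we take $\varphi\in C^\infty(M)$, with right side $\int_M\big((\partial_ju_ic^{ij}+\nabla_g\U[\psi])\cdot\nabla_g\varphi+\Delta_g\varphi\big)\psi(dm)$.
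\end{defn}

The condition on $\psi/y$ gives a meaning to $\tau$. The no-flux condition is encoded in \eqref{weak}, since $\varphi$ is arbitrary near $\partial B$.

We use two classical facts.

\smallskip\noindent
\textbf{(NS)} (See \cite{Te}.) Let $u_0\in L^2$ be divergence free and $\tau\in L^2(Q_T)$. The Navier-Stokes equations with force $\dv\tau$ have a unique weak solution $u=\N(\tau)$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. It is continuous in $L^2$, and
$$\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\le\|u_0\|_2^2+\int_0^t\|\tau\|_2^2 .$$
If $\tau^n\rightharpoonup\tau$ in $L^2$, then $\N(\tau^n)\to\N(\tau)$ in $L^2_{loc}$, by the Aubin-Lions lemma and uniqueness.

\smallskip\noindent
\textbf{(DL)} (See \cite{DL,AC}.) A divergence free field $u\in L^2(0,T;H^1)$ has a unique measure preserving flow
$$X(t,a)=a+\int_0^tu(s,X(s,a))\,ds .$$
The maps $X(t,\cdot)$ are invertible up to null sets, and flows on consecutive time intervals compose. If divergence free fields $u^n$ are bounded in $L^2(0,T;H^1)$ and converge to $u$ in $L^1_{loc}$, then $X^n\to X$ locally in measure, uniformly in $t$.

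\smallskip
We write $(g\circ X)(t,a)=g(t,X(t,a))$.

\begin{lem}\label{transport}
Let $u$ be as in (DL), and let $\theta\in L^\infty(Q_T)$, $\theta_0\in L^\infty$ and $g\in L^1_{loc}([0,T]\times\R^2)$. Then $\partial_t\theta+\dv(u\theta)=g$ with initial value $\theta_0$ if and only if
$$\theta\circ X(t,a)=\theta_0(a)+\int_0^tg\circ X(s,a)\,ds\quad\mbox{a.e.}$$
\end{lem}

\begin{proof}
Assume the equation and mollify it in $x$. Then $\partial_t\theta_\delta+u\cdot\nabla\theta_\delta=g_\delta+r_\delta$, where $r_\delta\to0$ in $L^1_{loc}$ by the commutator lemma \cite[Lemma II.1]{DL}. Integrate along trajectories. Since $X$ preserves measure, we can let $\delta\to0$ in $L^1((0,T)\times E_\ell)$, where $E_\ell=\{a:\sup_t|X(t,a)|\le\ell\}$. These sets exhaust $\R^2$ up to a null set. For the converse, integrate $\partial_t[(\theta\chi)\circ X]$ over $Q_T$, where $\chi$ is a test function.
\end{proof}

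Let $\mathbb P$ be the Leray projector and let $J$ be the rotation by $\pi/2$. For a matrix field $f$ put
$$\St f(t)=\int_0^te^{(t-s)\Delta}\mathbb P\dv f(s)\,ds,\quad
\mathcal Pf=\Delta^{-1}\dv\dv f,\quad \mathcal Qf=\Delta^{-1}\nabla^\perp\!\cdot\dv f .$$
The Helmholtz decomposition of $\dv f$ reads
\begin{equation}\label{helm}
\dv\big(f-(\mathcal Pf)I-(\mathcal Qf)J\big)=0 .
\end{equation}
The energy estimate and Ladyzhenskaya's inequality give
\begin{equation}\label{en}
\|\St f\|_{L^4(Q_T)}+\|\nabla\St f\|_{L^2(Q_T)}\le C\|f\|_{L^2(Q_T)} .
\end{equation}
The kernel $\Gamma_t$ of $e^{t\Delta}\mathbb P\dv$ solves the heat equation and satisfies (see \cite[Chapter 11]{LR})
\begin{equation}\label{oseen}
|\nabla^j\Gamma_t(x)|\le C_j(\sqrt t+|x|)^{-3-j}.
\end{equation}

\begin{lem}\label{maxreg}
There is an absolute constant $C$ such that, for $f\in L^2(Q_T)$ and $2\le r<\infty$,
$$\big\|\sqrt t\,(|\nabla\St f|+|\mathcal Pf|+|\mathcal Qf|)\big\|_{L^r(\lambda)}\le Cr\,\|\sqrt t\,f\|_{L^r(\lambda)} .$$
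\end{lem}

\begin{proof}
Consider an $L^2$-bounded convolution operator whose kernel satisfies H\"ormander's condition, for the Euclidean or the parabolic distance. Its norm on $L^r$ is at most $Cr$ for $r\ge2$ (see \cite[Chapter I]{St2}). This settles $\mathcal P$ and $\mathcal Q$.

The kernel of $\nabla\St$ is $\mathbf 1_{t>0}\nabla\Gamma_t$. Take a translation of parabolic size $\ell$, and consider the region $\sqrt{|t|}+|x|\ge10\ell$. Where $|t|>2\ell^2$, the mean value theorem and \eqref{oseen} bound H\"ormander's integral by a constant. Where $|t|\le2\ell^2$, it is at most $C\ell^2\int_{|x|>\ell}|x|^{-4}dx\le C$. In view of \eqref{en}, the norm of $\nabla\St$ on $L^r(Q_T)$ is at most $Cr$.

We insert the weight as in \cite{St1}. Let $\gamma=\frac12-\frac1r$, so that $\|\sqrt tf\|_{L^r(\lambda)}=\|t^\gamma f\|_{L^r(Q_T)}$. Put $g(t)=t^\gamma\|f(t)\|_r$. Since $\|\nabla\Gamma_t\|_1\le C/t$,
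$$\|t^\gamma\nabla\St f(t)-\nabla\St(s^\gamma f)(t)\|_r\le C\int_0^1\frac{\theta^{-\gamma}-1}{1-\theta}\,g(\theta t)\,d\theta\le C\int_0^1\theta^{-\gamma}g(\theta t)\,d\theta .$$
By Minkowski's inequality, the $L^r(0,T)$ norm of the right side is at most $C\|g\|_{L^r}\int_0^1\theta^{-1/2}d\theta$.
\end{proof}

The next lemma replaces the usual bound on $\int\|\nabla u\|_\infty dt$.

\begin{lem}\label{expo}
Let $C_1\ge2$, $K\ge1$ and $K\sqrt T\le\eps\le(100C_1K)^{-1}$. Suppose that $\Lambda,V\ge0$ on $Q_T$ satisfy $\|\Lambda\|_{L^2(Q_T)}\le N_0$ and
\begin{equation}\label{split}
\Lambda\le\frac{C_1\eps}{t}+\frac V{\sqrt t},\qquad \|V\|_{L^r(\lambda)}\le C_1Kr\quad(2\le r<\infty).
\end{equation}
Then $Y(t,a)=\int_0^t\Lambda(s,a)\,ds$ satisfies
$$\|e^{KY(t)}-1\|_4^4\le\eps^{-2}(N_0^2+K^2)\,t .$$
\end{lem}

\begin{proof}
Write $\Lambda\le\min(\Lambda,C_1\eps/t)+V/\sqrt t$. For $r\ge4$, interpolation and H\"older's inequality in time give
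\begin{align*}
\|Y(t)\|_r&\le\int_0^t\Big(\frac{C_1\eps}s\Big)^{1-\frac2r}\|\Lambda(s)\|_2^{\frac2r}\,ds+\int_0^ts^{-\frac12}\|V(s)\|_r\,ds\\
&\le(C_1\eps)^{1-\frac2r}N_0^{\frac2r}\,r\,t^{\frac1r}+2C_1Kr\sqrt t .
\end{align*}
Since $(K\sqrt t)^r\le K^2t\eps^{r-2}$, it follows that
$$\|Y(t)\|_r^r\le\eps^{-2}(N_0^2+K^2)\,t\,(4C_1\eps r)^r .$$
Now use $(e^z-1)^4\le\sum_{r\ge4}(4z)^r/r!$ for $z\ge0$, together with $r^r\le e^rr!$ and $16eC_1K\eps<\frac12$.
\end{proof}

For $\mu>0$ we put
$$\nm g=\|e^{-2\mu\sqrt t}g\|_{L^2(Q_T)},\qquad \omega_\mu(t)=\frac1t+\frac\mu{\sqrt t}.$$

\begin{lem}\label{hardy}
If $0\le Z(t,a)\le\int_0^tg(s,a)\,ds$ with $g\ge0$, then $\nm{\omega_\mu Z}\le3\nm g$.
\end{lem}

\begin{proof}
The weight decreases in time, so Hardy's inequality gives $\nm{Z/t}\le2\nm g$. The kernel $\mu t^{-1/2}e^{-2\mu(\sqrt t-\sqrt s)}\mathbf 1_{s<t}$ has integral at most one in each variable. Schur's test then gives $\nm{\mu Z/\sqrt t}\le\nm g$.
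\end{proof}

Finally we isolate what the two models have in common. For $K\ge1$, let $\K_T$ be the set of scalar or matrix fields $\tau$ on $Q_T$ with
$$|\tau|\le Kt^{-1/2}\ \mbox{ a.e.},\qquad \|\tau\|_{L^2(Q_T)}\le K .$$

\begin{defn}
A \emph{stress law} on $(0,T_1)$ with constant $K$ is a family of maps $\T_a$, $a\in\R^2$, from $L^2(0,T_1;\R^{2\times2})$ to itself, with the following properties. First, $\T[A](t,a):=\T_a[A(\cdot,a)](t)$ is measurable whenever $A\in L^2(Q_{T_1})$. Second, for some fixed $h\in\K_{T_1}$ and all inputs $A,A_1,A_2$,
\begin{gather}
|\T_a[A](t)|\le h(t,a),\label{H1}\\
|\T_a[A_2](t)-\T_a[A_1](t)|\le\frac K{\sqrt t}\int_0^t|A_2-A_1|(s)\,e^{K\int_s^t(|A_1|+|A_2|)}\,ds.\label{H2}
\end{gather}
\end{defn}

By \eqref{H2}, $\T_a[A](t)$ depends only on the values of $A$ before time $t$. Both systems will be reduced to the problem
\begin{equation}\label{P}
u=\N(\tau),\qquad \tau\circ X=\T[\nabla u\circ X],\qquad X\mbox{ the flow of }u .
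\end{equation}

\section{Proof of Theorem \ref{thm1}}

Step I reduces \eqref{fene} to a problem of the form \eqref{P}. Steps II--V prove the following statement, using only \eqref{H1} and \eqref{H2}.

\begin{prop}\label{main}
For every stress law on $(0,T_1)$ and every divergence free $u_0\in L^2$, problem \eqref{P} has a unique solution on $[0,T_1]$.
\end{prop}

\step{Step I\quad Uniform estimates for $\psi$ and $\tau$.}

We begin with the Fokker-Planck equation in a fluid at rest.

\begin{lem}\label{fibre}
Let $0\le f_0\in L^1(B)$ have mass $\rho$. There is a unique $f\ge0$ with $f/y\in L^1((0,T)\times B)$ for all $T$ such that
\begin{equation}\label{fp}
\int_Bf(t)\varphi=\int_Bf_0\varphi+\int_0^t\!\!\int_BfL\varphi\qquad\mbox{for all }\varphi\in C^\infty(\overline B).
\end{equation}
Moreover,
\begin{gather}
\int_B\frac{f(t)}y\,dR\le C_k\,\rho\,(1+t^{-1/2}),\label{fb1}\\
\int_0^\infty|\tau[f(t)]-\rho I|^2dt\le\rho\int_Bf_0\ln\frac{f_0}{\rho\psi_\infty}\,dR.\label{fb2}
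\end{gather}
\end{lem}

\begin{proof}
\emph{Bounded data.} Let $\mathcal V$ be the closure of $C^\infty(\overline B)$ in the norm $(\int(g^2+|\nabla g|^2)\psi_\infty)^{1/2}$. Let $e^{tL}$ be the symmetric Markov semigroup of the Dirichlet form $\int|\nabla g|^2\psi_\infty$ on $\mathcal V$. It is a contraction on $L^1(\psi_\infty dR)$.

Since $\psi_\infty$ vanishes on $\partial B$, for Lipschitz $g$ and smooth vector fields $b$ we have
\begin{equation}\label{ibp}
\int_Bg\,b\cdot\nabla\U\,\psi_\infty=\int_B(g\dv b+b\cdot\nabla g)\,\psi_\infty .
\end{equation}
Apply this to $|g|$ and $b=R$. As $R\cdot\nabla\U=2k(1/y-1)$, we get $\int|g|\psi_\infty/y\le C\|g\|_{\mathcal V}$. Hence \eqref{ibp} extends to $g\in\mathcal V$. Taking $b=\nabla\varphi$, we see that $f=\psi_\infty e^{tL}g_0$ solves \eqref{fp} whenever $g_0=f_0/\psi_\infty$ is bounded.

\emph{Proof of \eqref{fb1} for bounded data.} Let $\beta=(2+k)/4$ and
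$$\varphi_s=s^{-\beta}e^{-y^2/(16s)}\in C^\infty(\overline B).$$
From $|\nabla y|^2=4(1-y)$ and $Ly=-4+4k(1-y)/y$ we compute
$$(\partial_s-L)\varphi_s=\frac{\varphi_s}s\Big(\frac k4-\frac{2+k}2\,y+\frac{y^3}{16s}\Big).$$
The bracket is nonnegative if $y\le y_0:=k/(4+2k)$. It is also nonnegative if $y\ge y_0$ and $s\le s_0:=y_0^2/(16+8k)$.

Let $\delta^2\le t\le s_0/2$, and test the equation at time $t'\in(0,t)$ with $\varphi_{\delta^2+t-t'}$. This gives $\int f(t)\varphi_{\delta^2}\le\rho t^{-\beta}$, and so
$$\int_{\{y<\delta\}}f(t)\le2\rho\,(\delta^2/t)^\beta .$$
Because $2\beta>1$,
$$\int_B\frac{f(t)}y=\int_0^\infty\Big(\int_{\{y<\delta\}}f(t)\Big)\frac{d\delta}{\delta^2}\le\frac{C_k\rho}{\sqrt t}.$$
For $t>s_0/2$, start the equation at time $t-s_0/2$.

\emph{Proof of \eqref{fb2} for data bounded above and below.} Put $g=e^{tL}g_0$ and take $b=R_ie_j$ in \eqref{ibp}. Then $\tau[f]-\rho I=\int R\otimes\nabla g\,\psi_\infty$, whence
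$$|\tau[f]-\rho I|^2\le\rho\int_B\frac{|\nabla g|^2}g\,\psi_\infty=-\rho\,\frac d{dt}\int_Bg\ln\frac g\rho\,\psi_\infty .$$
(The stress is controlled by the entropy dissipation in the same way in \cite{Ma2}.) The last integral is nonnegative by Jensen's inequality, and \eqref{fb2} follows.

\emph{General data.} Approximate $g_0$ by $g_0^n=\min(n,\max(g_0,1/n))$. We have $|f^n-f^l|\le\psi_\infty e^{tL}|g_0^n-g_0^l|$. So \eqref{fb1} shows that $f^n/y$ converges in $L^1((0,T)\times B)$. Now \eqref{fp}--\eqref{fb2} pass to the limit, the last by Fatou's lemma.

\emph{Uniqueness.} Use polar coordinates $(\varrho,\vartheta)$ on $B$. Let $\chi=\chi_0(\varrho)e^{in\vartheta}$ with $\chi_0\in C_c^\infty(0,1)$, and let $\zeta>0$. We claim that $(\zeta-L)\varphi=\chi$ has a solution $\varphi\in C^\infty(\overline B)$.

The homogeneous radial equation is
$$\phi''+\Big(\frac1\varrho+\frac k{\varrho-1}+\frac k{\varrho+1}\Big)\phi'-\Big(\frac{n^2}{\varrho^2}+\zeta\Big)\phi=0 .$$
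By the Frobenius method, it has a nonzero solution equal to $\varrho^{|n|}$ times an analytic function of $\varrho^2$ near $0$. It also has a nonzero solution analytic at $\varrho=1$, because the recursion coefficients $j(j-1+k)$, $j\ge1$, do not vanish. These two solutions are independent. Otherwise some nonzero $\varphi\in C^\infty(\overline B)$ would solve $L\varphi=\zeta\varphi$, and \eqref{ibp} would give $\int(\zeta|\varphi|^2+|\nabla\varphi|^2)\psi_\infty=0$. Variation of constants proves the claim.

Let $f$ be the difference of two solutions. Both conserve mass, so $j(t)=\int f(t)\varphi$ is bounded. Also $j(0)=0$ and $j'=\zeta j-\int f\chi$. Hence $\int_0^\infty e^{-\zeta t}\int_Bf\chi\,dR\,dt=0$ for all $\zeta>0$, and so $\int_B f(t)\chi=0$ for a.e.\ $t$. Countably many such $\chi$ separate $L^1(B)$. Thus $f=0$.
\end{proof}

Let $f^a$ be the solution in Lemma \ref{fibre} with $f_0=\psi_0(a,\cdot)$. It depends measurably on $a$, since the solution operator is linear and bounded. Given $A\in L^2_{loc}([0,\infty);\R^{2\times2})$, define rotations $\Theta_A(t)$ by
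$$\Theta_A'=\tfrac12(A-A^t)\Theta_A,\qquad\Theta_A(0)=I,$$
and put
\begin{equation}\label{law}
\T_a[A](t)=\Theta_A(t)\big(\tau[f^a(t)]-\rho_0(a)I\big)\Theta_A(t)^t .
\end{equation}
The function $h=|\tau[f^a(t)]-\rho_0(a)I|$ is equal to $|\T_a[A](t)|$. By \eqref{fb1} and \eqref{fb2},
\begin{equation}\label{hb}
h\le C_k\|\rho_0\|_\infty(1+t^{-1/2}),\qquad\|h\|^2_{L^2(\R_+\times\R^2)}\le\|\rho_0\|_\infty\mathcal E_0 .
\end{equation}
Also $|\Theta_{A_2}-\Theta_{A_1}|(t)\le\int_0^t|A_2-A_1|$. So \eqref{law} is a stress law on every finite interval, for a suitable $K$.

Let $(u,\psi)$ be a weak solution, and put $A=\nabla u\circ X$. Apply Lemma \ref{transport} to \eqref{weak}, for a countable set of $\varphi$ dense in $C^2(\overline B)$. For a.e.\ $a$, the function $\psi(t,X(t,a),\cdot)$ then solves \eqref{fp} with $L$ replaced by $L+\frac12(A-A^t)R\cdot\nabla_R$. Its quotient by $y$ is integrable on $(0,T)\times B$, as one sees on the sets $E_\ell$. The operator $L$ commutes with rotations, so testing with $\varphi(\Theta_A^tR)$ removes the extra term. By the uniqueness in Lemma \ref{fibre},
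\begin{equation}\label{rep}
\psi(t,X(t,a),R)=f^a\big(t,\Theta_{A(\cdot,a)}(t)^tR\big).
\end{equation}
Thus $(\tau[\psi]-\rho I)\circ X=\T[A]$. Since $\dv(\rho I)$ is a gradient, the pair $(u,\tau[\psi]-\rho I)$ solves \eqref{P}.

Conversely, given a solution of \eqref{P}, define $\psi$ by \eqref{rep}. Lemma \ref{transport} and \eqref{fb1} show that $(u,\psi)$ is a weak solution. Theorem \ref{thm1} therefore follows from Proposition \ref{main}. The stated bounds come from \eqref{hb} and (NS).

\step{Step II\quad A priori estimates for $u$.}

From now on $K$ and $u_0$ are fixed. For $\tau\in\K_T$ and $u=\N(\tau)$, put
$$p=\mathcal P(\tau-u\otimes u),\quad q=\mathcal Q(\tau-u\otimes u),\quad
\Lambda_\tau=|\nabla u|+|\tau|+|u|^2+|p|+|q| .$$
The function $p$ is the pressure.

\begin{lem}\label{apriori}
There are absolute constants $C_1\ge2$ and $\eps_0\in(0,1]$ with the following property. For $0<\eps\le\eps_0$ there is $T_\eps=T_\eps(K,u_0)\in(0,1]$ such that, for $T\le T_\eps$ and all $\tau\in\K_T$,
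\begin{equation}\label{ub}
\|u\|_{L^4(Q_T)}\le\eps,\qquad\|u(t)\|_\infty\le\eps t^{-1/2},\qquad\|\Lambda_\tau\|_{L^2(Q_T)}\le C_1(\|u_0\|_2+K),
\end{equation}
and $\Lambda_\tau$ satisfies \eqref{split} with $C_1/2$ in place of $C_1$.
\end{lem}

\begin{proof}
We use Kato's method \cite{Ka} with the norm
$$\|v\|_E=\|v\|_{L^4(Q_T)}+\sup_{0<t<T}\big(t^{\frac14}\|v(t)\|_4+t^{\frac12}\|v(t)\|_\infty+t^{\frac34}[v(t)]_{1/2}\big).$$
The quantity $\|e^{t\Delta}u_0\|_E+\sup_{t<T}t\|\nabla e^{t\Delta}u_0\|_\infty$ is at most $C\|u_0\|_2$. By density it tends to zero as $T\to0$.

For $\tau\in\K_T$, \eqref{oseen} gives $\|\St\tau(t)\|_\infty\le CK$ and $[\St\tau(t)]_{1/2}\le CKt^{-1/4}$. It also gives
$$\|\St\tau(t)\|_4\le C\int_0^t(t-s)^{-\frac12}s^{-\frac14}K^{\frac12}\|\tau(s)\|_2^{\frac12}\,ds\le CK,$$
by H\"older's inequality with exponents $\frac43$ and $4$. So $\|\St\tau\|_E\le CKT^{1/4}$.

Next we show that
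\begin{equation}\label{bil}
\|\St(v\otimes w)\|_E+\sup_{t<T}t\|\nabla\St(v\otimes w)(t)\|_\infty\le C\|v\|_E\|w\|_E .
\end{equation}
Let $\|v\|_E=\|w\|_E=1$ and $f=v\otimes w$. The $L^4(Q_T)$ part is \eqref{en}. We also have
\begin{equation}\label{fbd}
\|f(s)\|_2\le s^{-\frac12},\quad\|f(s)\|_4\le s^{-\frac34},\quad\|f(s)\|_\infty\le s^{-1},\quad[f(s)]_{1/2}\le2s^{-\frac54}.
\end{equation}
For $s<t/2$ we use the first bound. Convolution with $\Gamma_{t-s}$ maps $L^2$ to $L^4$, $L^\infty$, $\dot C^{1/2}$ and $\dot W^{1,\infty}$, with norms at most $C$ times $t^{-3/4}$, $t^{-1}$, $t^{-5/4}$ and $t^{-3/2}$ respectively. For $s>t/2$ we use the other three bounds. The same convolution has norm at most $C(t-s)^{-1/2}$ on $L^4$ and on $L^\infty$. It has norm at most $C(t-s)^{-3/4}$ from $L^\infty$ to $\dot C^{1/2}$ and, since $\int\nabla\Gamma_t=0$, from $\dot C^{1/2}$ to $\dot W^{1,\infty}$. Integration in $s$ gives \eqref{bil}.

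For small $\eps$, and then small $T$, the contraction principle gives a solution of
$$u=e^{t\Delta}u_0+\St\tau-\St(u\otimes u)$$
with $\|u\|_E\le\eps$. As $u\otimes u\in L^2(Q_T)$, this solution lies in the energy class, so it is $\N(\tau)$. This and (NS) prove \eqref{ub}. After decreasing $T_\eps$, we also have $|\nabla u-\nabla\St\tau|\le C\eps/t$.

Split the kernels of $\mathcal P$ and $\mathcal Q$ at $|x|=\sqrt t$. For $f=u(t)\otimes u(t)$, \eqref{fbd} gives
$$\|\mathcal Pf\|_\infty+\|\mathcal Qf\|_\infty\le C\big(\|f\|_\infty+t^{\frac14}[f]_{1/2}+t^{-\frac12}\|f\|_2\big)\le C\eps^2/t .$$
Therefore $\Lambda_\tau\le C\eps/t+V/\sqrt t$, where
$$V=\sqrt t\,(|\tau|+|\nabla\St\tau|+|\mathcal P\tau|+|\mathcal Q\tau|).$$
Finally, $\|\sqrt t\,\tau\|_{L^r(\lambda)}^r\le K^{r-2}\|\tau\|^2_{L^2(Q_T)}\le K^r$, and Lemma \ref{maxreg} bounds $V$.
\end{proof}

Let $C_2\ge1$ be the absolute constant in \eqref{key} below. We fix $\eps$ and $T>0$ such that
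\begin{equation}\label{choice}
\eps=\min\Big\{\eps_0,\frac1{100C_1K},\frac1{12C_1C_2}\Big\},\qquad T\le\min(T_\eps,T_1),\qquad60C_1K\sqrt T\le\eps .
\end{equation}
Below, $C$ denotes absolute constants. The constants $C_*$ may depend on $K,u_0,\eps,T$, but not on $\tau\in\K_T$ or on $\mu$.

\step{Step III\quad Sobolev estimates for the flow.}

We will use the following chain rule. Let $\Psi\in W^{1,4}_{loc}$ be a measure preserving homeomorphism of $\R^2$, and let $g\in W^{1,r}_{loc}$ with $\frac1{r_1}=\frac1r+\frac14\le1$. Then $g\circ\Psi\in W^{1,r_1}_{loc}$ and $\nabla(g\circ\Psi)=(\nabla g\circ\Psi)\nabla\Psi$. This follows by mollifying $g$, since composition with $\Psi$ is an isometry of each Lebesgue space.

We also note that, for $2\times2$ matrices, the adjugate is a linear isometry that fixes $I$. Hence
\begin{equation}\label{adj}
\det H=1\quad\Longrightarrow\quad|H^{-1}-I|=|H-I| .
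\end{equation}

\begin{lem}\label{flow}
Let $\tau\in\K_T$ and let $X$ be the flow of $u=\N(\tau)$. For each $t\le T$, the map $X(t)$ agrees a.e.\ with a homeomorphism such that $X(t),X(t)^{-1}\in W^{1,4}_{loc}$ and $|X(t,a)-a|\le2$. The matrix $F=\nabla X$ satisfies
$$\partial_tF=(\nabla u\circ X)F,\quad F(0)=I,\quad\det F=1,\quad\nabla(X^{-1})\circ X=F^{-1}.$$
\end{lem}

\begin{proof}
Mollify $u$ in $x$ with a nonnegative kernel $\eta_\delta$, and let $X^\delta$ be the corresponding flow. By \eqref{ub}, $|X^\delta-a|\le2\eps\sqrt T\le2$.

The hypotheses of Lemma \ref{expo} are preserved by convolution with $\eta_\delta$ and by composition with a measure preserving flow. So that lemma applies to $\Lambda=(\eta_\delta*\Lambda_\tau)\circ X^\delta$. Gronwall's inequality gives $|\nabla X^\delta-I|\le e^Y-1$, whence $\|\nabla X^\delta(t)-I\|_4\le C_*$. By \eqref{adj}, the inverse maps satisfy the same bound.

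By Morrey's inequality both families are equicontinuous in space. Along a subsequence they converge locally uniformly to mutually inverse maps in $W^{1,4}_{loc}$. The first limit is $X(t)$, by (DL). The identities follow from the chain rule, applied to the integral equation for $X$ and to $X^{-1}\circ X=\mathrm{id}$, and from $\dv u=0$.
\end{proof}

\step{Step IV\quad Comparison of two solutions.}

Take any $\tau_1,\tau_2\in\K_T$. Let $u_j=\N(\tau_j)$, with flows $X_j$, and put
$$F_j=\nabla X_j,\qquad v_j=u_j\circ X_j,\qquad A_j=\nabla u_j\circ X_j,\qquad\sigma_j=\tau_j\circ X_j .$$
We write $\delta A=A_2-A_1$, and similarly for other differences.

\begin{lem}\label{compare}
There is $\mu_0$, independent of $\tau_1$ and $\tau_2$, such that for $\mu\ge\mu_0$
\begin{align}
\nm{\delta A}&\le2C_2\nm{\delta\sigma}+C_*e^{-4\mu\sqrt T},\label{c1}\\
\nm{\T[A_2]-\T[A_1]}&\le\tfrac12\nm{\delta\sigma}+C_*e^{-4\mu\sqrt T}.\label{c2}
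\end{align}
If $\delta\sigma=0$, then $u_1=u_2$ and $\tau_1=\tau_2$.
\end{lem}

\begin{proof}
\emph{(a) The deformation.} The function $\Lambda=\Lambda_{\tau_1}\circ X_1+\Lambda_{\tau_2}\circ X_2$ satisfies \eqref{split}, for some $V$. Define
$$Z(t,a)=\int_0^t|\delta A|\,e^{K\int_s^t(|A_1|+|A_2|)}\,ds,\qquad H=F_2F_1^{-1},\qquad G=H-I .$$
Then $\partial_tG=\delta A+A_2G-GA_1$ and $G(0)=0$. With \eqref{adj}, we get
\begin{equation}\label{GZ}
|H^{-1}-I|=|G|\le Z,\qquad\partial_tZ\le|\delta A|+K\Lambda Z .
\end{equation}
Moreover $Z\le e^{KY}-1$, where $Y=\int_0^t\Lambda$. By Lemma \ref{expo}, $\|Z(t)\|_4^4\le C_*t$, and so $\|Z\|_{L^4(\lambda)}\le C_*$.

We truncate $V$ at the height $N=\eps\mu$:
\begin{equation}\label{trunc}
\Lambda\le C_1\eps\,\omega_\mu+t^{-1/2}V\mathbf 1_{V>N}.
\end{equation}
Let $r=N/(eC_1K)$, and choose $\mu_0$ so that $r\ge4$. Then
$$\|V\mathbf 1_{V>N}\|^4_{L^4(\lambda)}\le N^{4-r}(C_1Kr)^r=N^4e^{-r}.$$
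By \eqref{choice}, $r/4\ge5\mu\sqrt T$. Hence
\begin{equation}\label{tail}
e_\mu:=\nm{t^{-1/2}V\mathbf 1_{V>N}Z}\le\|V\mathbf 1_{V>N}\|_{L^4(\lambda)}\|Z\|_{L^4(\lambda)}\le C_*e^{-4\mu\sqrt T}.
\end{equation}

The function $Z_n=\min(Z,n)$ satisfies the differential inequality in \eqref{GZ}, and $\Lambda Z_n\in L^2(Q_T)$. By \eqref{trunc} and Lemma \ref{hardy},
$$\nm{\Lambda Z_n}\le3C_1\eps\big(\nm{\delta A}+K\nm{\Lambda Z_n}\big)+e_\mu .$$
Since $3C_1K\eps\le\frac12$, we can absorb the middle term and let $n\to\infty$. Using Lemma \ref{hardy} once more, we obtain
\begin{equation}\label{LZ}
\nm{\Lambda Z}\le6C_1\eps\nm{\delta A}+2e_\mu,\qquad\nm{\omega_\mu Z}\le6\nm{\delta A}+6Ke_\mu .
\end{equation}
In particular $\Lambda Z\in L^2(Q_T)$. We put
$$D(t)=\|\delta\sigma(t)\|_2+\|\Lambda Z(t)\|_2,\qquad U(t)=\|u_1(t)\|_4+\|u_2(t)\|_4 .$$

\emph{(b) The equation for the difference.} For a function $g(t,a)$ write $g^\sharp=g\circ X_1^{-1}$. Let $z=(\delta v)^\sharp$. The chain rule, applied twice, gives $\nabla v_2^\sharp=(A_2H)^\sharp$. Therefore
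\begin{equation}\label{gradz}
\nabla z=(\delta A+A_2G)^\sharp,\qquad\|\nabla z\|_2\le\|\delta A\|_2+D ,
\end{equation}
and $z\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.

Let $\varphi\in C_c^\infty([0,T)\times\R^2;\R^2)$, and define $\Phi$ by $\Phi\circ X_2=\varphi\circ X_1$. Then $\Phi$ is bounded and compactly supported. By the chain rule and Lemma \ref{transport},
\begin{equation}\label{Phi}
\begin{gathered}
\nabla\Phi\circ X_2=(\nabla\varphi\circ X_1)H^{-1},\\
(\partial_t\Phi+u_2\cdot\nabla\Phi)\circ X_2=(\partial_t\varphi+u_1\cdot\nabla\varphi)\circ X_1 .
\end{gathered}
\end{equation}
Thus $\nabla\Phi\in L^\infty(0,T;L^4)$. Since $u_2\in L^4(Q_T)$, it follows that $\Phi\in H^1(Q_T)$, with $\Phi(0)=\varphi(0)$.

In the equation
$$\partial_tu_2+\dv(u_2\otimes u_2)=\dv(\nabla u_2+\tau_2-p_2I),$$
the fields $u_2$, $u_2\otimes u_2$ and $\nabla u_2+\tau_2-p_2I$ lie in $L^2(Q_T)$. So $\Phi$ is an admissible test function. Put $\bar p_j=p_j\circ X_j$ and $S_j=A_j+\sigma_j-\bar p_jI$. Change variables by \eqref{Phi} and subtract the equation for $u_1$. We get
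$$\partial_tz+\dv(z\otimes u_1)=\dv(S_2H^{-t}-S_1)^\sharp,\qquad z(0)=0,$$
where $H^{-t}=(H^{-1})^t$.

By (a), both fluxes lie in $L^2(Q_T)$. Hence $\partial_tz\in L^2(0,T;H^{-1})$, and we may test with $z$:
$$\frac12\frac d{dt}\|z\|_2^2=-\int_{\R^2}\big(\delta S+S_2(H^{-t}-I)\big):(\delta A+A_2G)\,da .$$
Since $\operatorname{tr}\delta A=0$, we have $\delta S:\delta A=|\delta A|^2+\delta\sigma:\delta A$. Also $|S_2|+|A_2|\le C\Lambda$. By \eqref{GZ},
\begin{equation}\label{e1}
\frac12\frac d{dt}\|z\|_2^2+\|\delta A\|_2^2\le CD\big(\|\delta A\|_2+D+\|\delta\bar p\|_2\big).
\end{equation}

\emph{(c) The pressure.} Put $\bar q_j=q_j\circ X_j$ and
$$\Sigma_j=\sigma_j-v_j\otimes v_j-\bar p_jI-\bar q_jJ .$$
By \eqref{helm}, $\Sigma_j\circ X_j^{-1}$ is divergence free for a.e.\ $t$. For $j=2$, test this with $\Phi(t)$ and use the first identity in \eqref{Phi}. The result is the Piola identity $\dv(\Sigma_2H^{-t})^\sharp=0$. Subtracting $\dv\Sigma_1^\sharp=0$ gives
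$$\nabla(\delta\bar p)^\sharp+\nabla^\perp(\delta\bar q)^\sharp=\dv\big(\delta\sigma-\delta(v\otimes v)+\Sigma_2(H^{-t}-I)\big)^\sharp .$$
Thus $(\delta\bar p)^\sharp$ is $\mathcal P$ applied to the matrix on the right. The operator $\mathcal P$ is bounded on $L^2$, and $|\Sigma_2|\le C\Lambda$. Hence
\begin{equation}\label{press}
\|\delta\bar p\|_2\le C\big(D+U\|z\|_4\big).
\end{equation}

\emph{(d) Conclusion.} By Ladyzhenskaya's inequality and \eqref{gradz}, $\|z\|_4^2\le C\|z\|_2(\|\delta A\|_2+D)$. Insert this and \eqref{press} in \eqref{e1}. Young's inequality gives
\begin{equation}\label{e2}
\frac d{dt}\|z\|_2^2+\|\delta A\|_2^2\le CD^2+CU^4\|z\|_2^2 .
\end{equation}
By \eqref{ub}, $\int_0^TU^4\le16$. Multiply \eqref{e2} by the decreasing function $e^{-4\mu\sqrt t}$ and apply Gronwall's inequality. We find an absolute constant $C_2\ge1$ such that
\begin{equation}\label{key}
\nm{\delta A}\le C_2\big(\nm{\delta\sigma}+\nm{\Lambda Z}\big).
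\end{equation}
As $6C_1C_2\eps\le\frac12$, \eqref{c1} follows from \eqref{key}, \eqref{LZ} and \eqref{tail}.

Next, \eqref{H2} and \eqref{LZ} give
$$\nm{\T[A_2]-\T[A_1]}\le K\sqrt T\,\nm{Z/t}\le6\eps\nm{\delta A}+6K\eps\,e_\mu .$$
As $12C_2\eps\le\frac12$, this and \eqref{c1} prove \eqref{c2}.

Finally, note that
\begin{equation}\label{equiv}
\|g\|_{L^2(Q_T)}\le e^{2\mu\sqrt T}\nm g .
\end{equation}
If $\delta\sigma=0$, then \eqref{c1} gives $\|\delta A\|_{L^2(Q_T)}\le C_*e^{-2\mu\sqrt T}$ for all large $\mu$. So $\delta A=0$, and then $Z=0$ and $D=0$. By \eqref{e2}, $v_1=v_2$. Hence $X_1=X_2$, $u_1=u_2$ and $\tau_1=\tau_2$.
\end{proof}

\step{Step V\quad Existence and uniqueness.}

\emph{Local uniqueness.} Two solutions of \eqref{P} on $[0,T]$ have $\tau_j\in\K_T$, by \eqref{H1}, and $\sigma_j=\T[A_j]$. By \eqref{c2} and \eqref{equiv},
$$\|\delta\sigma\|_{L^2(Q_T)}\le2C_*e^{-2\mu\sqrt T}\qquad\mbox{for all }\mu\ge\mu_0 .$$
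Thus $\delta\sigma=0$, and the solutions coincide by Lemma \ref{compare}.

\emph{A prescribed Lagrangian stress.} Let $\tau^n\rightharpoonup\tau$ in $\K_T$, with associated flows $X^n$ and $X$. By (NS), (DL) and the bound $|X^n-a|\le2$, we have $\varphi\circ X^n\to\varphi\circ X$ in $L^2(Q_T)$ for every $\varphi\in C_c(Q_T)$. The functions $\varphi\circ X$ are dense in $L^2(Q_T)$, and $\int(g^n\circ X^n)(\varphi\circ X^n)=\int g^n\varphi$. Therefore
\begin{equation}\label{wk}
g^n\rightharpoonup g\ \mbox{ in }L^2(Q_T)\quad\Longrightarrow\quad g^n\circ X^n\rightharpoonup g\circ X\ \mbox{ in }L^2(Q_T).
\end{equation}

Fix $\sigma\in\K_T$. Define $\Xi:\K_T\to\K_T$ by $\Xi(\tau)=\sigma\circ X^{-1}$, where $X$ is the flow of $\N(\tau)$. If $\tau^n\rightharpoonup\tau$, then \eqref{wk} shows that $\Xi(\tau)$ is the only weak limit point of $\Xi(\tau^n)$. All these functions have the same $L^2$ norm, so the convergence is strong. Thus $\Xi$ is a continuous compact self-map of the closed, bounded, convex set $\K_T\subset L^2(Q_T)$. By Schauder's theorem, there is $\tau\in\K_T$ with $\tau\circ X=\sigma$.

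\emph{Local existence.} Put $\sigma^0=0$. Given $\sigma^n\in\K_T$, choose $\tau^n\in\K_T$ with $\tau^n\circ X^n=\sigma^n$, and put
$$u^n=\N(\tau^n),\qquad A^n=\nabla u^n\circ X^n,\qquad\sigma^{n+1}=\T[A^n]\in\K_T .$$
For fixed $\mu\ge\mu_0$, the number $d_\mu=\limsup_{n,l\to\infty}\nm{\sigma^n-\sigma^l}$ is finite. By \eqref{c2}, $d_\mu\le\frac12d_\mu+C_*e^{-4\mu\sqrt T}$. With \eqref{c1} and \eqref{equiv}, this gives
$$\limsup_{n,l\to\infty}\big(\|\sigma^n-\sigma^l\|_{L^2(Q_T)}+\|A^n-A^l\|_{L^2(Q_T)}\big)\le C_*e^{-2\mu\sqrt T}.$$
Letting $\mu\to\infty$, we conclude that $\sigma^n\to\sigma$ and $A^n\to A$ strongly in $L^2(Q_T)$.

Along a subsequence, $A^n(\cdot,a)\to A(\cdot,a)$ in $L^2(0,T)$ for a.e.\ $a$. So $\sigma=\T[A]$, by \eqref{H2}. Along a further subsequence, $\tau^n\rightharpoonup\tau\in\K_T$ and $\nabla u^n\rightharpoonup\nabla u$, where $u=\N(\tau)$. By \eqref{wk}, $\sigma=\tau\circ X$ and $A=\nabla u\circ X$. Hence $(u,\tau)$ solves \eqref{P} on $[0,T]$.

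\emph{Continuation.} Suppose that \eqref{P} is solved on $[0,t_0]$ with $t_0<T_1$, and let $A=\nabla u\circ X$ there. For $x=X(t_0,a)$ define
$$\T'_x[A'](t)=\T_a[A(\cdot,a)\oplus A'](t_0+t),$$
where $\oplus$ denotes concatenation in time. This is a stress law on $(0,T_1-t_0)$ with the same constant $K$, and with $h'(t,x)=h(t_0+t,a)$. Extending the solution beyond $t_0$ is equivalent to solving \eqref{P} for $\T'$ with datum $u(t_0)\in L^2$. So local existence and uniqueness hold from any time $t_0$. This uses only that $X(t_0)$ is invertible and preserves measure.

Since $u$ is continuous in $L^2$, two solutions therefore agree on their common interval. Let $T^*\le T_1$ be the maximal time of existence. By \eqref{H1}, $\tau\in\K_{T^*}$. By (NS) and (DL), the solution is defined on the closed interval $[0,T^*]$. If $T^*<T_1$, it could be continued. Thus $T^*=T_1$, which proves Proposition \ref{main} and Theorem \ref{thm1}.\qed

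\section{Proof of Theorem \ref{thm2}}

Proposition \ref{main} applies to any stress law, so only the first step of section 3 has to be redone.

\step{Step I\quad Uniform estimates for $\psi$ and $\tau$.}

For finite measures $f_1,f_2$ on $M$, put
$$d(f_1,f_2)=\sup\big\{\langle f_2-f_1,\varphi\rangle:\ \varphi\in C^\infty(M),\ \|\varphi\|_\infty+\|\nabla_g\varphi\|_\infty\le1\big\}.$$
The nonnegative measures of a given mass $\rho$ form a compact metric space for $d$.

Let $b$ be a vector field that lies in $L^2(0,T_1;C^j(M))$ for every $j$. The backward problem
$$\partial_s\chi+b\cdot\nabla_g\chi+\Delta_g\chi=0,\qquad\chi(t)=\varphi,$$
has a solution that is smooth in $m$ and absolutely continuous in $s$. Bochner's formula gives
$$(\partial_s+b\cdot\nabla_g+\Delta_g)|\nabla_g\chi|^2\ge-C(1+\|\nabla_gb\|_\infty)|\nabla_g\chi|^2 .$$
By the maximum principle, $\chi\ge0$ if $\varphi\ge0$, and
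$$\|\chi(s)\|_\infty\le\|\varphi\|_\infty,\qquad\|\nabla_g\chi(s)\|_\infty\le e^{C\int_s^t(1+\|\nabla_gb\|_\infty)}\|\nabla_g\varphi\|_\infty .$$
By duality, the equation $\partial_tf+\dv_g(bf)=\Delta_gf$ has a unique measure-valued solution for each nonnegative initial measure $f_0$. It is nonnegative and conserves mass.

Let $f_1,f_2$ be the solutions with drifts $b_1,b_2$ and the same datum, of mass $\rho$. Let $\chi$ correspond to $b_1$. Then
$$\langle f_2(t)-f_1(t),\varphi\rangle=\int_0^t\langle f_2,(b_2-b_1)\cdot\nabla_g\chi\rangle\,ds,$$
and so
\begin{equation}\label{dual}
d(f_1(t),f_2(t))\le\rho\int_0^t\|b_2-b_1\|_\infty\,e^{C\int_s^t(1+\|\nabla_gb_1\|_\infty)}\,ds .
\end{equation}

Now let $A\in L^2(0,T_1;\R^{2\times2})$ and $b[A,f]=A_{ij}c^{ij}+\nabla_g\U[f]$. Since $\kappa$ is smooth,
\begin{gather*}
\|\nabla_gb[A,f]\|_\infty\le C(|A|+\rho),\\
\|b[A_2,f_2]-b[A_1,f_1]\|_\infty\le C\big(|A_2-A_1|+d(f_1,f_2)\big).
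\end{gather*}
By \eqref{dual} and Picard iteration, the nonlinear problem
\begin{equation}\label{nfp}
\partial_tf+\dv_g(b[A,f]f)=\Delta_gf,\qquad f(0)=\psi_0(a,\cdot),
\end{equation}
has a unique nonnegative solution $f^a[A]$ on $[0,T_1]$. The same duality shows that it depends continuously on the initial measure. Gronwall's inequality in \eqref{dual} gives
\begin{equation}\label{lip}
d\big(f^a[A_1](t),f^a[A_2](t)\big)\le C'\int_0^t|A_2-A_1|\,e^{C'\int_s^t|A_1|}\,ds ,
\end{equation}
where $C'$ depends only on $T_1$, $\|\rho_0\|_\infty$ and the coefficients.

Define $\T_a[A](t)=\tau[f^a[A](t)]$. For nonnegative measures of mass $\rho$,
$$|\tau[f]|\le C(1+\rho)\rho,\qquad|\tau[f_2]-\tau[f_1]|\le C(1+\rho)\,d(f_1,f_2).$$
Since $\rho_0\in L^2\cap L^\infty$, condition \eqref{H1} holds with $h=C(1+\|\rho_0\|_\infty)\rho_0(a)$ once $K$ is large. Condition \eqref{H2} follows from \eqref{lip}. Thus $\T$ is a stress law on $(0,T_1)$.

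\step{Step II\quad Existence and uniqueness.}

Let $(u,\psi)$ be a weak solution of \eqref{smol}. Apply Lemma \ref{transport} to a countable set of test functions dense in $C^2(M)$. For a.e.\ $a$, the measure $\psi(t,X(t,a),\cdot)$ solves \eqref{nfp} with $A=\nabla u\circ X(\cdot,a)$. Hence
$$\psi(t,X(t,a),\cdot)=f^a[\nabla u\circ X(\cdot,a)](t),$$
and $(u,\tau[\psi])$ solves \eqref{P}. Conversely, by Lemma \ref{transport}, this formula turns a solution of \eqref{P} into a weak solution of \eqref{smol}. Since $T_1$ is arbitrary, Proposition \ref{main} proves Theorem \ref{thm2}.\qed

\begin{thebibliography}{99}

\bibitem{AC}{\sc L. Ambrosio and G. Crippa}, {\em Continuity equations and ODE flows with non-smooth velocity}, Proc. Roy. Soc. Edinburgh Sect. A, 144 (2014), pp.~1191--1244.

\bibitem{BCA}{\sc R. B. Bird, C. F. Curtiss, R. C. Armstrong and O. Hassager}, {\em Dynamics of Polymeric Liquids}, Vol.~2, Wiley, New York, 1987.

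\bibitem{Co}{\sc P. Constantin}, {\em Lagrangian-Eulerian methods for uniqueness in hydrodynamic systems}, arXiv:1408.0020.

\bibitem{CL}{\sc P. Constantin and J. La}, {\em Note on Lagrangian-Eulerian methods for uniqueness in hydrodynamic systems}, arXiv:1812.00039.

\bibitem{CMa}{\sc P. Constantin and N. Masmoudi}, {\em Global well-posedness for a Smoluchowski equation coupled with Navier-Stokes equations in 2D}, Commun. Math. Phys., 278 (2008), pp.~179--191.

\bibitem{CS}{\sc P. Constantin and G. Seregin}, {\em Global regularity of solutions of coupled Navier-Stokes equations and nonlinear Fokker Planck equations}, arXiv:0901.4462.

\bibitem{DM}{\sc R. Danchin and P. B. Mucha}, {\em A Lagrangian approach for the incompressible Navier-Stokes equations with variable density}, Comm. Pure Appl. Math., 65 (2012), pp.~1458--1480.

\bibitem{DP}{\sc F. De Anna and M. Paicu}, {\em The Fujita-Kato theorem for some Oldroyd-B model}, arXiv:1902.05024.

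\bibitem{DL}{\sc R. J. DiPerna and P.-L. Lions}, {\em Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math., 98 (1989), pp.~511--547.

\bibitem{DE}{\sc M. Doi and S. F. Edwards}, {\em The Theory of Polymer Dynamics}, Oxford University Press, 1986.

\bibitem{H}{\sc D. Hoff}, {\em Uniqueness of weak solutions of the Navier-Stokes equations of multidimensional, compressible flow}, SIAM J. Math. Anal., 37 (2006), pp.~1742--1760.

\bibitem{Ka}{\sc T. Kato}, {\em Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z., 187 (1984), pp.~471--480.

\bibitem{LW}{\sc Z. Lei and Y. Wang}, {\em Global solutions for micro-macro models of polymeric fluids}, arXiv, March 2012.

\bibitem{LR}{\sc P. G. Lemari\'e-Rieusset}, {\em Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{LZZ}{\sc F. H. Lin, P. Zhang and Z. F. Zhang}, {\em On the global existence of smooth solution to the 2-D FENE dumbbell model}, Commun. Math. Phys., 277 (2008), pp.~531--553.

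\bibitem{LM}{\sc P.-L. Lions and N. Masmoudi}, {\em Global existence of weak solutions to some micro-macro models}, C. R. Math. Acad. Sci. Paris, 345 (2007), pp.~15--20.

\bibitem{LY}{\sc W. Luo and Z. Yin}, {\em Well-posedness for the FENE dumbbell model of polymetric flows in Besov spaces}, arXiv:1406.3691.

\bibitem{Ma}{\sc N. Masmoudi}, {\em Well-posedness for the FENE dumbbell model of polymeric flows}, Comm. Pure Appl. Math., 61 (2008), pp.~1685--1714.

\bibitem{Ma2}{\sc N. Masmoudi}, {\em Global existence of weak solutions to the FENE dumbbell model of polymeric flows}, Invent. Math., 191 (2013), pp.~427--500.

\bibitem{MZZ}{\sc N. Masmoudi, P. Zhang and Z. F. Zhang}, {\em Global well-posedness for 2D polymeric fluid models and growth estimate}, Phys. D, 237 (2008), pp.~1663--1675.

\bibitem{St1}{\sc E. M. Stein}, {\em Note on singular integrals}, Proc. Amer. Math. Soc., 8 (1957), pp.~250--254.

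\bibitem{St2}{\sc E. M. Stein}, {\em Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Sz}{\sc M. Szlenk}, {\em Weak solutions for the Stokes system for compressible fluids with general pressure}, arXiv:2103.08726.

\bibitem{Te}{\sc R. Temam}, {\em Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{Y}{\sc V. I. Yudovich}, {\em Non-stationary flow of an ideal incompressible liquid}, Zh. Vychisl. Mat. Mat. Fiz., 3 (1963), pp.~1032--1066.

\end{thebibliography}
\end{document}
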